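# A short proof of quantitative uniqueness for elliptic operators with strongly singular coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Nakamura and Wang proved a three-ball inequality, a bound on the vanishing order and a doubling inequality for solutions of $|Pu|\le C_1|x|^{-2}|u|+C_2|x|^{-1}|\nabla u|$. Here $P$ is elliptic, with complex Lipschitz coefficients that are real at the origin. We deduce all three results from one application of one Carleman estimate, with no iteration over scales. The estimate is proved in full, by integration by parts and Plancherel's theorem. The resulting bound on the vanishing order has the optimal, logarithmic, dependence on the growth ratio of the solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a connected open set containing $B_{R_0}=\{|x|<R_0\}$. Let $P=\sum a_{jk}(x)\partial_j\partial_k$ be elliptic in $\Omega$, with complex Lipschitz coefficients and with $a(0)$ real and symmetric. Replacing $P$ by $-P$ if necessary, we take $a(0)$ positive definite. Write $\alpha^2$ and $\beta^2$ for its least and greatest eigenvalues, with $0<\alpha\le\beta$.

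Let $u\in H^1_{\rm loc}(\Omega)\cap H^1(B_{R_0})$ satisfy
$$|Pu|\le \frac{C_1}{|x|^2}|u|+\frac{C_2}{|x|}|\nabla u|, \tag{1}$$
and put $U(s)=\|u\|_{L^2(B_s)}$. By *the data* we mean $n$, $a(0)$, $R_0\operatorname{Lip}(a)$, $C_1$ and $C_2$.

Everything will follow from one inequality.

**Theorem A.** *There is $\kappa=\kappa(n)>0$, and there are $K\ge4$ and $m_0\ge1$ depending only on the data, with the following property. Let $0<\rho\le s\le R\le R_0$ and $m\in\frac{n+1}2+\mathbb Z$. Then*
$$U(s)\le \Big(\frac{Ks}{\rho}\Big)^{m}U(\rho)+\Big(\frac{Ks}{R}\Big)^{m}U(R) \tag{2}$$
*in each of these two cases:*

- *(a) $C_2\le\kappa\alpha^2$ and $m\ge m_0$;*
- *(b) $C_2$ is arbitrary and $m\ge m_0R/\rho$.*

**Theorem B.**

*(i) Let $C_2$ be arbitrary, $R\le R_0$ and $0<\rho<s<R/K$. Then*
$$U(s)\le C\,U(\rho)^\theta\, U(R)^{1-\theta},\qquad \theta=\frac{\log (R/(Ks))}{\log(R/\rho)}\in(0,1),$$
*where $C$ depends only on the data, $\rho/R$ and $s/R$.*

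*(ii) Let $C_2\le\kappa\alpha^2$ and $u\not\equiv0$. Put $R=\min\{R_0,1/(2K)\}$ and $N=U(R)/U(R^2)$. There is $m\le m_0+1+\log_2N$, determined by the data and $N$, such that*
$$U(\rho)\ge(\rho/R)^m\,U(R)>0\quad\text{and}\quad U(2\rho)\le 2(2K)^m\,U(\rho)\qquad\text{for }0<\rho\le R^2 .$$

Theorems A and B(i) use (1) only in $B_{R_0}$.

Theorem B contains the three main theorems of Lin, Nakamura and Wang [LNW], whose statements leave the dependence on $C_1,C_2$ implicit. Part (i) gives their Theorem 1.1 with $R_1=1/K$. Part (ii) gives their Theorems 1.2 and 1.3 with $R_2=R^{1/2}$, $m_1=2m$, $R_3=R^2$ and $C_3=4(2K)^{m_1}$.

### Previous results

Hörmander [H, §17.2] proved strong unique continuation for these operators when the singularities in (1) are weakened by a factor $|x|^\delta$. Regbaoui [R] proved it for (1) with $C_2$ small. Smallness is necessary, by examples of Alinhac–Baouendi [AB] and Wolff [W].

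The quantitative theorem is due to [LNW], and I know of no other proof in this generality. That proof imports two Carleman estimates from [R]. The first, for $P$ with weight $\exp(\frac\tau2\log^2|x|)$, gives a three-ball inequality. This inequality is iterated over a sequence of scales, with its constants tracked explicitly. The iteration finds a scale, depending on $u$, at which the second estimate, for $\Delta$ with a power weight, can be applied with a second cutoff.

More direct arguments are known in other settings.

- Garofalo and Lin [GL] use the frequency function, for real coefficients and without the critical gradient term.
- Koch, Lin and Wang [KLW] prove doubling for the Lamé system from a Carleman estimate of Koch–Tataru type [KT] for the Laplacian.
- Malinnikova and Zhu [MZ] prove doubling for $\Delta+V$ with $V\in L^p$, $p>n/2$.

None of these covers (1) for the operators considered here.

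### What is new

The main contribution is the proof, which simplifies [LNW] in three ways.

1. **Regbaoui's variable-coefficient estimate is not needed.** We use the milder weight $|x|^{-\tau}e^{\tau|x|}$. The complex Lipschitz coefficients are handled in Cartesian coordinates by a single identity, (7) below.
2. **There is no iteration and no intermediate scale.** The power-weight estimate for $\Delta$ tolerates the error $P-\Delta$ only where $|x|\lesssim1/\tau$. This restriction forces the iteration in [LNW]. We observe that the estimate with weight $|x|^{-\tau}e^{\tau|x|}$ controls that error everywhere, because $\tau|x|e^{-2\tau|x|}\le1$. The two estimates can therefore be added.
3. **One cutoff suffices.** It gives (2), from which each conclusion follows in a few lines.

The conclusions also improve. The bound on the vanishing order is linear in $\log N$, whereas the argument of [LNW] gives a power of $\log N$ greater than one. Homogeneous harmonic polynomials show that linear growth is optimal. Also, the doubling radius $R^2$ is independent of $u$, whereas the radius produced by that argument depends on $N$.

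Several ingredients are classical. Lemma 1 is the standard spectral-gap estimate, as in [R]. Lemma 2 is an estimate of the type in [H, §17.2], and comparing a conjugated operator with its adjoint goes back to Hörmander and Treves. The gain $1+\tau|x|$ in Proposition 3 corresponds to the factor $1+h''$ of [KT], which [KLW] use for the Laplacian with a similar weight. Choosing the Carleman parameter from the growth of $u$ goes back to Donnelly and Fefferman [DF].

### Facts used without proof

Besides the spectrum of the sphere, we use two textbook facts. Both are also used in [LNW].

**(F1) Interior regularity** [H, §17.1]. If $u\in H^1_{\rm loc}$ and $Pu\in L^2_{\rm loc}$ in an open set, then $u\in H^2_{\rm loc}$ there.

**(F2) Weak unique continuation** [H, §17.2]. If $u\in H^1_{\rm loc}(\Omega)$ satisfies $|Pu|\le C(|u|+|\nabla u|)$ and vanishes near $0$, then $u\equiv0$ in $\Omega$.

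Fact (F2) enters none of the estimates. It serves only to show that $N$ is defined when $u\not\equiv0$ in $\Omega$.

## 2. The Carleman estimate

In this section we assume
$$a(0)=I,\qquad |\nabla a|\le\varepsilon\ \text{ in }B_1, \tag{3}$$
where $\varepsilon=\varepsilon(n)\le\frac12$ will be fixed in Lemma 2. Norms of matrices and tensors are Euclidean, and $C$ denotes constants depending only on $n$. For $\tau\ge2$ put
$$r=|x|,\qquad \lambda=\tau/r,\qquad \phi=\tau(r-\log r),$$
$$E(w)=|\nabla w|^2+\lambda^2|w|^2,\qquad [w]=|\nabla^2w|+\lambda|\nabla w|+\lambda^2|w| .$$
Throughout the section, $w\in C_c^\infty(B_{1/2}\setminus\{0\})$ is complex-valued. Integrals are with respect to $dx$ unless another measure is shown.

Polar coordinates $x=e^t\sigma$, $\sigma\in S^{n-1}$, are needed only for the Laplacian. Let $\nu=\frac{n-2}2$ and $\Lambda^2=\nu^2-\Delta_\sigma$. The eigenvalues of $\Lambda^2$ are $\mu^2$ with $\mu=\nu,\nu+1,\dots$, and
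$$r^{\nu+2}\,\Delta\, r^{-\nu}=\partial_t^2-\Lambda^2,\qquad dx=r^{2\nu+2}\,dt\,d\sigma. \tag{4}$$

**Lemma 1.** *If $\tau\in\frac{n-1}2+\mathbb Z$, then*
$$\int r^{-2\tau}E(w)\le8\int r^{2-2\tau}|\Delta w|^2 .$$

*Proof.* Put $W=r^{\nu-\tau}w$, so that $r^{\nu+2-\tau}\Delta w=((\partial_t+\tau)^2-\Lambda^2)W$. Expand $W$ in spherical harmonics and take the Fourier transform in $t$. By (4), the integral on the right is the quadratic form in $W$ with multiplier
$$|i\xi+\tau-\mu|^2\,|i\xi+\tau+\mu|^2\ge\tfrac14(\xi^2+\tau^2+\mu^2),$$
where we used $|\tau-\mu|\ge\frac12$. The integral on the left has multiplier
$$\xi^2+(\tau-\nu)^2+(\mu^2-\nu^2)+\tau^2\le2(\xi^2+\tau^2+\mu^2).\qquad\square$$

**Lemma 2.** *If $\varepsilon=\varepsilon(n)$ is small enough, then for all $\tau\ge2$,*
$$\frac1\tau\int r^3e^{2\phi}[w]^2\le CJ,\qquad\text{where } J=\int r^2e^{2\phi}|Pw|^2 .$$

*Proof.* Put $v=e^\phi w$. Let $\|\cdot\|$ be the norm of $L^2(r^3dx)$, and set
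$$X=\|[v]\|,\qquad Y=\|\lambda^2v\|\le X .$$
We have $|\nabla\phi|\le\lambda$ and $|\nabla^2\phi|\le C\lambda^2/\tau$. Hence $e^\phi[w]\le C[v]$, and it suffices to prove $X^2\le C\tau J$.

Let $D_j^\pm=e^{\pm\phi}\partial_je^{\mp\phi}=\partial_j\mp\phi_j$, where subscripts on $\phi$ denote derivatives. Operators with the same sign commute. In $L^2(dx)$,
$$(D_j^\pm)^*=-D_j^\mp,\qquad D_j^+D_l^--D_l^-D_j^+=2\phi_{jl}. \tag{5}$$
Define
$$Q_a=\int r^2\Big(\Big|\sum a_{jk}D_j^+D_k^+v\Big|^2-\Big|\sum\bar a_{jk}D_j^-D_k^-v\Big|^2\Big).$$
The first sum is $e^\phi Pw$, so $Q_a\le J$. Let $Q_I$ be the same expression with $a$ replaced by the identity matrix.

*Step 1: $Q_I\ge Y^2/\tau$.* Put $V=r^\nu v$ and $q=-\partial_t\phi=\tau(1-r)$. Primes denote $t$-derivatives. By (4),
$$r^{\nu+2}e^{\pm\phi}\Delta(e^{\mp\phi}v)=\big((\partial_t\pm q)^2-\Lambda^2\big)V=(S\pm T)V,$$
where $S=\partial_t^2+q^2-\Lambda^2$ and $T=2q\partial_t+q'$. Thus $Q_I=4\operatorname{Re}\langle SV,TV\rangle$ in $L^2(dt\,d\sigma)$.

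The symmetric operator $\Lambda^2$ commutes with the skew-symmetric operator $T$, so it contributes nothing. Integration by parts in $t$ gives
$$\operatorname{Re}\langle V'',TV\rangle=\int\big(-2q'|V'|^2+\tfrac12q'''|V|^2\big)\,dt\,d\sigma,$$
$$\operatorname{Re}\langle q^2V,TV\rangle=-2\int q^2q'|V|^2\,dt\,d\sigma .$$
Now $q'=q'''=-\tau r$, and $q\ge\tau/2$ on the support of $V$. Therefore
$$Q_I=\int\tau r\big(8|V'|^2+(8q^2-2)|V|^2\big)\,dt\,d\sigma\ge\tau^3\int r^{-1}|v|^2\,dx=Y^2/\tau .$$

*Step 2: $|Q_a-Q_I|\le C\varepsilon X^2/\tau$.* Expanding the squares shows that $Q_a-Q_I$ is the sum over $j,k,l,p$ of
$$\int c\,\Big(D_j^+D_k^+v\;\overline{D_l^+D_p^+v}-D_l^-D_p^-v\;\overline{D_j^-D_k^-v}\Big), \tag{6}$$
where $c=r^2(a_{jk}\bar a_{lp}-\delta_{jk}\delta_{lp})$. By (3), the function $c$ is Lipschitz, with
$$|c|\le C\varepsilon r^3,\qquad|\nabla c|\le C\varepsilon r^2=C\varepsilon r^3\lambda/\tau .$$
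For test functions $f$ and $g$, moving the derivatives off $g$ by (5) gives
$$\int c\,\big(D_j^+f\,\overline{D_l^+g}-D_l^-f\,\overline{D_j^-g}\big)=\int\big((\partial_jc)D_l^-f-(\partial_lc)D_j^+f+2c\,\phi_{jl}f\big)\,\bar g. \tag{7}$$

Write $\equiv$ for equality up to an error of size at most $C\varepsilon X^2/\tau$. Suppose that $f$ and $g$ are each of the form $D_i^\pm v$. Then $|f|,|g|\le[v]/\lambda$, and $|D_j^\pm f|\le C[v]$ for every $j$. The integrand on the right of (7) is then at most $C\varepsilon r^3[v]^2/\tau$ in modulus, so its integral is $\equiv0$. Consequently
$$\begin{aligned}
\int c\,D_j^+D_k^+v\;\overline{D_l^+D_p^+v}
&\equiv\int c\,D_l^-D_k^+v\;\overline{D_j^-D_p^+v}\\
&\equiv\int c\,D_k^+D_l^-v\;\overline{D_p^+D_j^-v}\\
&\equiv\int c\,D_p^-D_l^-v\;\overline{D_k^-D_j^-v}.
\end{aligned}$$
The first and third lines use (7). The second uses (5) and $|\nabla^2\phi|\,|v|\le C[v]/\tau$. Since the $D^-_i$ commute, each term (6) is $\equiv0$.

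*Step 3: ellipticity.* One integration by parts gives
$$\|\lambda\nabla v\|^2=\tau^2\int r|\nabla v|^2\le\tau^2\int\big(r|\Delta v|+|\nabla v|\big)|v|\le CXY .$$
The identity $\int|\nabla^2f|^2=\int|\Delta f|^2$, applied to $f=r^{3/2}v$, gives
$$\|\nabla^2v\|\le\|\Delta v\|+C\|\lambda\nabla v\|+CY .$$
By (3), we also have $|\Delta v-e^\phi Pw|\le\varepsilon|\nabla^2v|+C(\lambda|\nabla v|+\lambda^2|v|)$. Since $\|e^\phi Pw\|^2\le J$ and $Y\le X$, these bounds yield
$$X\le J^{1/2}+\varepsilon X+C(XY)^{1/2}.$$
As $\varepsilon\le\frac12$, it follows that $X^2\le C(J+Y^2)$.

Steps 1 and 2 give $Y^2\le\tau Q_I\le\tau J+C\varepsilon X^2$. Hence $X^2\le C\tau J+C\varepsilon X^2$. Fix $\varepsilon$ so that $C\varepsilon\le\frac12$. $\square$

We now add the two estimates.

**Proposition 3.** *Assume (3). There is $C_0=C_0(n)$ such that, for $\tau\in\frac{n-1}2+\mathbb Z$ with $\tau\ge2$,*
$$\int(1+\tau r)\,e^{2\phi}E(w)\le C_0\int r^2e^{2\phi}|Pw|^2. \tag{8}$$

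*Proof.* We have $|\Delta w|\le|Pw|+r|\nabla^2w|$ and $r^{-2\tau}=e^{-2\tau r}e^{2\phi}$. Since $re^{-2\tau r}\le1/\tau$, Lemmas 1 and 2 give
$$\int e^{-2\tau r}e^{2\phi}E(w)\le16J+\frac{16}\tau\int r^3e^{2\phi}|\nabla^2w|^2\le CJ .$$
Since $\tau rE(w)\le r^3[w]^2/\tau$, Lemma 2 also gives $\int\tau r\,e^{2\phi}E(w)\le CJ$. Finally, $1+\tau r\le e^{-2\tau r}+3\tau r$. $\square$

By mollification, (8) holds for every $w\in H^2$ with compact support in $B_{1/2}\setminus\{0\}$.

## 3. Proof of Theorem A

Constants may now depend on the data.

### The normalized case

Assume first that (3) holds, $R=1$ and $\rho\le s\le\frac14$. By (F1), $u\in H^2_{\rm loc}(B_1\setminus\{0\})$.

For $0<\delta\le1$ let $A_\delta=\{\delta/4\le r\le\delta/2\}$. We need Caccioppoli's inequality:
$$\int_{A_\delta}\big(|\nabla u|^2+r^{-2}|u|^2\big)\le C\delta^{-2}U(\delta)^2. \tag{9}$$
To prove it, take a cutoff $0\le\eta\le1$ that equals $1$ on $A_\delta$, is supported in $\{\delta/8<r<\delta\}$, and has $|\nabla\eta|\le C/\delta$. Integrate $\eta^2\bar u\,Pu$ by parts and take real parts. By (1) and (3),
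$$\tfrac12\int\eta^2|\nabla u|^2\le C\int_{B_\delta}\big(\delta^{-2}|u|^2+\delta^{-1}|u|\,\eta|\nabla u|\big),$$
and (9) follows by Young's inequality.

Choose $\chi\in C_c^\infty(\{\rho/4<r<1/2\})$ with $\chi=1$ on $\{\rho/2\le r\le1/4\}$ and $|\nabla^i\chi|\le Cr^{-i}$ for $i\le2$. Put $w=\chi u$ and $\tau=m-1\in\frac{n-1}{2}+\mathbb Z$. By (1),
$$r^2|Pw|^2\le2\big(C_1^2\tau^{-2}+C_2^2\big)E(w)+C\big(|\nabla u|^2+r^{-2}|u|^2\big)\mathbf 1_{A_\rho\cup A_1}.$$
Insert this in (8). Since $r\ge\rho/4$ on the support of $w$, the first term is absorbed by half of the left side provided that
$$4C_0\big(C_1^2\tau^{-2}+C_2^2\big)\le1+\tau\rho/4 .$$
Take $\kappa=(8C_0)^{-1/2}$, and take $m_0\ge3$ large in terms of $C_0,C_1,C_2$. Then this condition holds in both cases (a) and (b).

On the left of (8), $e^{2\phi}E(w)\ge r^{-2m}|w|^2$. On $A_\delta$, $e^\phi\le(4e/\delta)^{m-1}$. So (9) gives
$$s^{-2m}\int_{\rho/2<r<s}|u|^2\le C(4e)^{2m}\big(\rho^{-2m}U(\rho)^2+U(1)^2\big).$$
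The ball $B_{\rho/2}$ contributes at most $U(\rho)$ to $U(s)$. Hence, for some $K_0\ge4$ depending only on $n,C_1,C_2$,
$$U(s)\le(K_0s/\rho)^m\,U(\rho)+(K_0s)^m\,U(1). \tag{10}$$

### The general case

Let $G=a(0)^{1/2}$ and substitute $x=\gamma RGy$, where $0<\gamma\le1/\beta$. The function $u(\gamma RGy)$ satisfies (1) in $B_1$, with constants $C_1/\alpha^2$ and $C_2/\alpha^2$, for the coefficient matrix $G^{-1}a(\gamma RGy)G^{-1}$. Fix $\gamma$, depending only on the data, so small that this matrix satisfies (3) for every $R\le R_0$. Put
$$K=\frac{K_0}{\gamma\alpha},\qquad\tilde\rho=\frac{\rho}{\gamma\beta R},\qquad\tilde s=\frac{s}{\gamma\alpha R}.$$
Then $\rho/R\le\tilde\rho\le\tilde s$, $\;K_0\tilde s=Ks/R$ and $K_0\tilde s/\tilde\rho\le Ks/\rho$.

If $\tilde s>\frac14$, then $Ks/R>1$ and (2) is trivial. Otherwise, apply (10) in the variable $y$ with radii $\tilde\rho$ and $\tilde s$. The image of $B_{\tilde s}$ contains $B_s$, while the images of $B_{\tilde\rho}$ and $B_1$ lie in $B_\rho$ and $B_R$ respectively. The constant Jacobian cancels, and (2) follows. $\square$

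## 4. Proof of Theorem B

**(i)** Let $M=m_0R/\rho$. (When $C_2\le\kappa\alpha^2$, one may take $M=m_0$.) If $U(\rho)=0$, letting $m\to\infty$ in (2) gives $U(s)=0$.

Otherwise, define $m_*\ge0$ by $U(R)=(R/\rho)^{m_*}U(\rho)$. At $m=m_*$, both terms on the right of (2) equal $Z=U(\rho)^\theta U(R)^{1-\theta}$.

- If $m_*\ge M$, apply (2) with the element $m$ of $\frac{n+1}2+\mathbb Z$ in $[m_*,m_*+1)$. This gives $U(s)\le2(Ks/\rho)Z$.
- If $m_*<M$, then $U(s)\le U(R)=(R/(Ks))^{m_*}Z\le(R/s)^MZ$.

**(ii)** If $U(R^2)=0$, then (1) holds with bounded coefficients on its right side, and (F2) gives $u\equiv0$. So $1\le N<\infty$.

Let $m$ be the least element of $\frac{n+1}2+\mathbb Z$ with $m\ge m_0$ and $2^m\ge2N$. Then $m\le m_0+1+\log_2N$.

Let $\rho\le R^2$ and apply (2) with $s=R^2$. Since $KR\le\frac12$,
$$2U(R)\le2^mU(R^2)\le(R/\rho)^mU(\rho)+U(R).$$
Thus $U(\rho)\ge(\rho/R)^mU(R)$.

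Now apply (2) with $s=2\rho$ and use this lower bound:
$$U(2\rho)\le(2K)^m\big(U(\rho)+(\rho/R)^mU(R)\big)\le2(2K)^m\,U(\rho).\qquad\square$$

**Remark.** The proof also covers the systems $P=\operatorname{diag}(P_1,\dots,P_\ell)$ mentioned in [LNW], where all $P_i$ have the same real symmetric coefficient matrix at $0$. One sums (8), and the integration by parts leading to (9), over the components before using (1). Nothing else changes.
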